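# The Minimax Regret of High-Dimensional Stochastic Linear Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear contextual bandits with a fixed number of arms, $d$ covariates, $T$ rounds and $s$-sparse arm parameters. Liu and Song (2025) proved a regret bound of order $s(\log s)(\log d+\log T)$ and asked whether the factor $\log s$ can be removed. We remove it and determine the minimax regret. If the arm parameters are at distance of order $\Delta$ and the noise level is $\sigma\ge\Delta$, the rate is

$$
\min\Big\{\Delta T,\ \frac{\sigma^2 s}{\Delta}\Big[\log\frac{ed}{s}+\log\Big(e+\frac{\Delta^2T}{\sigma^2 s}\Big)\Big]\Big\}
$$

for every $1\le s\le d$ and $T\ge1$. It is attained by one polynomial-time algorithm that knows none of $s$, $T$ and $\Delta$. The upper bound also holds under weaker assumptions than before. The covariates need not be bounded, sub-Gaussian, centered or log-concave, and no $\ell_\infty$ bound on inverse covariance matrices is required. The main tool is an instance-specific error bound for a stepwise least squares estimator, which holds however the observations were adaptively selected.

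## 1. Introduction

Online services and adaptive clinical studies often record many covariates per individual, only a few of which affect the outcome. Sparse linear contextual bandits are a basic model for making decisions from such data.

We first fix the setting. There are $K\ge2$ arms with unknown parameters $\theta^{(1)},\dots,\theta^{(K)}\in\mathbb R^d$, each with at most $s$ nonzero entries. In round $t$ the learner sees $X_t\in\mathbb R^d$, chooses an arm $A_t$, and receives

$$Y_t=X_t'\theta^{(A_t)}+\epsilon_t .$$

The $X_t$ are i.i.d. copies of a vector $X$. The $\epsilon_t$ are i.i.d., independent of the covariates, and $\sigma$-sub-Gaussian: $\mathbb E e^{\lambda\epsilon_t}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. A permissible rule chooses $A_t$ from $X_t$, the past observations and independent randomness. Its regret is

$$R_T=\sum_{t=1}^T\mathbb E r_t,\qquad r_t=\max_{k}X_t'\theta^{(k)}-X_t'\theta^{(A_t)} .$$

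In low dimensions, Goldenshluger and Zeevi [14] showed that $\log T$ is the right order under a margin condition. Song and Zhou [23] obtained the rate $d\log T$ for log-concave covariates. We study the sparse case, beginning with the estimation problem on which it depends.

### 1.1. Sequential High-Dimensional Linear Regression

From $n$ observations, an $s$-sparse vector can be estimated with squared error of order $s\log(ed/s)/n$. Summing over $n$ gives a product of two logarithms. Liu and Song [18] observed that the product becomes a sum if each coefficient stops paying the price $\log d$ once it is detectable. They achieve this by thresholding the Lasso and refitting, which relies on an $\ell_\infty$ error bound. For bandit data, their proof of that bound needs $n\gtrsim s^5\log(dT)$.

For fixed designs, estimators that benefit from strong coefficients include forward–backward selection [26], sorted concave penalization [10] and iterative hard thresholding [20]. For cumulative prediction error, exponential weighting gives bounds with a single logarithm [12], but it averages over all supports. Recent work treats online sparse regression by stochastic gradient descent [22] and the sample complexity of $\ell_\infty$ recovery [7].

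**Our contributions.** Theorem 1 gives an instance-specific $\ell_2$ bound that holds as soon as $n\gtrsim s\log(ed/s)$. The observations may be selected adaptively in any way, provided a fixed fraction is kept. The proof uses no $\ell_\infty$ bound, no support recovery and no upper sparse eigenvalue of the design.

### 1.2. High-Dimensional Linear Contextual Bandits

Under margin conditions, Bastani and Bayati [3] proved regret $O(s^2\log^2(dT))$, and Wang, Wei and Yao [24] proved $O(s^2(s+\log d)\log T)$. For a related model with one shared parameter, [16, 17] give $O(s^2\log(dT)\log T)$. In that model, [2] gives bounds additive in $\log d$ and $\log T$ when $s$ is fixed and the nonzero coefficients are bounded away from zero. The distributional assumptions of these papers differ from ours.

The closest result, and the best we know for our model, is Theorem 6 of Liu and Song [18]:

$$R_T\le C(\sigma^2\vee1)\,s(\log s)(\log d+\log T).$$

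Their algorithm uses $s$ and $T$. Their lower bound, of order $s(\log d+\log T)$, is for $K=2$ and requires $d\ge s^{\kappa}$ and $T\gtrsim(s^5\log(dT))^\kappa$ for some $\kappa>1$. They leave open whether the factor $\log s$ is needed, and what the minimax rate is under a minimum signal strength ("beta-min") condition.

**Our contributions.** First, under the assumptions of [18], Theorem 4 gives

$$R_T\le C(\sigma^2\vee 1)\,s\Big[\log\frac{ed}{s}+\log\Big(e+\frac Ts\Big)\Big].\tag{1}$$

The algorithm does not use $s$ or $T$, and it refits $O(\log T)$ times. The theorem holds under weaker assumptions and gives the dependence on the separation $\Delta$.

Second, Theorem 5 is a matching lower bound for every fixed $K$, every $d\ge2K$, and all $s$ and $T$. It continues to hold under a beta-min condition. For two arms, the same algorithm also attains the gap-free minimax rate $\sigma\sqrt{sT\log(ed/s)}$ (Corollary 6).

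Third, we replace the affine independence of the arms assumed in [18] by the weaker requirement that each arm be optimal with probability bounded below. Proposition 7 shows that without this requirement the regret can be of order $T^{1/3}$.

### 1.3. Paper Organization and Notations

Section 2 treats estimation, Section 3 treats the bandit problem, and Section 4 concludes. The appendices contain the remaining proofs.

**Notations.** We write $[n]=\{1,\dots,n\}$, $\|\cdot\|$ for the Euclidean norm, $\|v\|_0$ for the number of nonzero entries, and $\mathbb I$ for an identity matrix. The columns of a matrix $Z$ are $Z_j$, and $Z_D$ consists of the columns indexed by $D$. The absolute values of the entries of $\theta$ in decreasing order are $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$. For $j\in[d]$ and $0\le k\le d$, put

$$w_j=\log(ed/j),\qquad \operatorname{pen}(k)=w_1+\dots+w_k,$$

and set $w_0=w_1$. The $w_j$ are nonincreasing and at least $1$. Since $\log k!\ge k\log k-k$,

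$$kw_k\le\operatorname{pen}(k)\le 2kw_k .\tag{2}$$

Constants $c,C$ may change from line to line.

## 2. Sequential Regression with Selected Observations

Fix $\theta\in\mathbb R^d$ with $\|\theta\|_0\le s$, where $1\le s\le d$. Observation $t$ is kept if $B_t=1$ and discarded if $B_t=0$. We require only that $\epsilon_t$ be independent of the collection formed by $(X_i,B_i)_{i\le t}$ and $(\epsilon_i)_{i<t}$.

At time $n$, let $Z\in\mathbb R^{n\times d}$ have rows $B_tX_t'$, let $\varepsilon=(B_t\epsilon_t)_{t\le n}$, and let $y=Z\theta+\varepsilon$. The data for arm $k$ of a bandit have this form, with $B_t=\mathbf 1\{A_t=k\}$.

### 2.1. A Stepwise Estimator

The estimator takes as inputs $\sigma>0$, $L\ge1$ and $\rho\in(0,1/16]$. Put

$$a=\frac{\rho^3}{32L^2},\qquad b=2L,\qquad \kappa=\frac ba\ge2^{18},\qquad \Lambda=\kappa^4 .\tag{3}$$

The candidate variables are $\mathcal J=\{j:\|Z_j\|^2\le bn\}$. For $J\subseteq[d]$, let $\hat\beta^J$ be the least squares fit supported on $J$, of minimal norm if it is not unique. Define

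$$Q(J)=\|y-Z\hat\beta^J\|^2/n,\qquad F_\mu(J)=Q(J)+\mu\operatorname{pen}(|J|).$$

A *forward step* from $J\subseteq\mathcal J$ adds an index $j\in\mathcal J\setminus J$ that maximizes $|Z_j'(y-Z\hat\beta^J)|$. Let $J^{+r}$ be the result of $r$ consecutive forward steps. The *neighbors* of $J$ are the sets $J\setminus\{j\}$ for $j\in J$ and the sets $J^{+r}$ for $1\le r\le|\mathcal J\setminus J|$.

A *$\mu$-move* replaces $J$ by a neighbor at which $F_\mu$ is smaller by at least $\mu/2$. We call $J$ *$\mu$-stable* if it admits no $\mu$-move. All ties are resolved in a fixed order.

**Definition 1.** Let $i_0\ge0$ be the least integer with $2^{i_0}\sigma^2\ge\|y\|^2/n$. Start from $J=\emptyset$. For $i=i_0,i_0-1,\dots,0$, set $\mu_i=2^i\Lambda\sigma^2/n$ and make $\mu_i$-moves until $J$ is $\mu_i$-stable or $n$ moves have been made at this level. The estimator is $\hat\theta_n=\hat\beta^J$ for the final set $J$.

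This takes $O((i_0+1)nd)$ least squares fits, and $s$ is not used.

The ingredients are known. Forward–backward search was analyzed in [26]. Penalties of order $k\log(ed/k)$ go back to [6], and [5] combines such a penalty with forward selection. Decreasing the penalty geometrically is the continuation device used in [25]. Accepting a block of forward steps at once is what lets us adapt to $\log(ed/s)$ without an upper sparse eigenvalue.

### 2.2. Instance-Specific and Cumulative Error Bounds

**Assumption 1** (Covariate vectors). For every unit vector $v$, every $j\in[d]$ and every $\tau>0$:

(a) $\mathbb E(v'X)^2\le L$ and $\mathbb E(e_j'X)^8\le L^4$, where $e_j$ is the $j$-th basis vector;

(b) $\mathbb P(|v'X|\le\tau)\le L\tau$.

Part (b) ensures that every subsample containing a fixed fraction of the rows is informative. We therefore never need to know which rows a bandit rule assigns to an arm.

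**Theorem 1.** *Suppose Assumption 1 holds. There is a constant $C$, bounded by a fixed polynomial in $L/\rho$, with the following property. If $n\ge Csw_s$ and $\sum_{t\le n}B_t\ge\rho n$ almost surely, then there is an event $\mathcal G_n$ with $\mathbb P(\mathcal G_n^c)\le Cs/n^2$ such that*

$$\mathbb E\big[\|\hat\theta_n-\theta\|^2\mathbf 1_{\mathcal G_n}\big]\le C\sum_{j=1}^s\theta_{(j)}^2\,\mathbf 1\Big\{\theta_{(j)}^2\le \frac{C\sigma^2w_j}{n}\Big\}+\frac{C\sigma^2s}{n}.\tag{4}$$

*Proof.* See Appendices A and B. ∎

The first term in (4) can be summed over time without losing a logarithm. This is the idea of Lemma 2 in [18].

**Corollary 2.** *Let $\mathcal N=\{2^in_0:i\ge0\}$ for an integer $n_0\ge1$. Suppose Assumption 1 holds and $\sum_{t\le n}B_t\ge\rho n$ almost surely for all $n\in\mathcal N$. Then for all $\xi>0$ and $T\ge1$,*

$$\sum_{n\in\mathcal N,\ n<T}n\,\mathbb E\big[\|\hat\theta_n-\theta\|^2\wedge\xi\big]\le C\Big[(\sigma^2+\xi)sw_s+\sigma^2s\log\Big(e+\frac{\xi T}{\sigma^2s}\Big)\Big],$$

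*with $C$ bounded by a fixed polynomial in $L/\rho$.*

*Proof.* Let $n_*=\max\{Csw_s,\ \sigma^2s/\xi\}$, with $C$ from Theorem 1. The terms with $n<n_*$ contribute at most $2\xi n_*$. For the others, apply (4). For each $j$, summing a geometric series gives

$$\sum_{n\in\mathcal N}n\,\theta_{(j)}^2\mathbf 1\{n\theta_{(j)}^2\le C\sigma^2w_j\}\le2C\sigma^2w_j .$$

By (2), these bounds total at most $4C\sigma^2sw_s$. The second term of (4) contributes $C\sigma^2s$ for each of at most $1+\log_2(1\vee T/n_*)$ values of $n$. The events $\mathcal G_n^c$ contribute at most $C\xi s\sum_{n\in\mathcal N}n^{-1}\le2C\xi s$. ∎

## 3. High-Dimensional Linear Contextual Bandits

Write $u_{k\ell}=\theta^{(k)}-\theta^{(\ell)}$ and $A^*(x)=\arg\max_k x'\theta^{(k)}$. Let $\mathcal F_t$ denote the history through round $t$, and let $N_k(t)$ be the number of pulls of arm $k$ by then.

### 3.1. A Greedy Algorithm with Quotas

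The algorithm takes as inputs $\sigma$, $L$ and a number $p\in(0,1/K]$.

**Definition 2.** Put $\rho=p/8$ and $\mathcal N=\{4K\cdot2^i:i\ge0\}$. In the first $4K$ rounds, pull each arm four times. At each time $n\in\mathcal N$, compute the estimator $\hat\theta_n^{(k)}$ of Definition 1 from the data of each arm $k$. Then, in rounds $t\in(n,2n]$:

1. If $t>3n/2$ and $N_k(t-1)<2\rho n$ for some $k$, pull the smallest such $k$. We call this round *forced*.
2. Otherwise pull $\hat A_n(X_t)$, where $\hat A_n(x)=\arg\max_k x'\hat\theta_n^{(k)}$.

Filling all quotas takes at most $K\lceil2\rho n\rceil\le n/4+K\le n/2$ rounds. Hence, on every sample path,

$$N_k(n)\ge\rho n\qquad\text{for all }k\in[K],\ n\in\mathcal N.\tag{5}$$

Exploring only when the collected data fall short is an idea also used in [4, 11]. Here it makes Theorem 1 applicable at every update, whether or not the earlier estimates were accurate.

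### 3.2. Minimax Optimality

**Assumption 2** (Arm parameters). Each $\theta^{(k)}$ has at most $s$ nonzero entries. For some $\Delta>0$ and all $k\ne\ell$:

(a) $\Delta\le\|u_{k\ell}\|\le L\Delta$;

(b) $\mathbb P(A^*(X)=k)\ge p$;

(c) with $u=u_{k\ell}/\|u_{k\ell}\|$, for all unit vectors $v$ and all $\tau>0$,

$$\mathbb E\big[|u'X|\,\mathbf 1\{|u'X|\le\tau|v'X|\}\big]\le L\tau^2 .$$

Part (c) is a margin condition: tilting a decision boundary by a small angle costs at most a constant times its square.

To compare with [18], consider the condition

$$\operatorname{dist}\big(u_{k\ell},\ \operatorname{span}\{u_{kj}:j\ne k,\ell\}\big)\ge\Delta,\qquad\|u_{k\ell}\|\le L_1\Delta\qquad(k\neq\ell).\tag{6}$$

**Proposition 3.** *Let $X$ have a log-concave density with $\operatorname{Cov}(X)\succeq L_0^{-1}\mathbb I$ and $\mathbb EXX'\preceq L_0\mathbb I$. Then Assumptions 1 and 2(c) hold with $L$ depending only on $L_0$. If also $\mathbb EX=0$ and the $s$-sparse arm parameters satisfy (6), then Assumption 2 holds with $L$ and $p$ depending only on $K,L_0,L_1$.*

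*Proof.* See Appendix D. ∎

Assumptions 4 and 5 of [18] imply these hypotheses. In their notation, $L_0=L_3$, $\Delta=1/L_4$ and $L_1=2m_\theta L_4$. We do not need their bounds on $\|X\|_\infty$, on the sub-Gaussian norm of $X$, on the inverses of the arm-specific covariance matrices, or on the individual norms $\|\theta^{(k)}\|$.

Assumptions 1 and 2(c) are also preserved under mixtures. By conditioning on the scale, they hold for standard multivariate $t$ distributions with more than eight degrees of freedom.

**Theorem 4.** *Suppose Assumptions 1 and 2 hold. For every $T\ge1$, the algorithm of Definition 2 satisfies*

$$R_T\le C\min\Big\{\Delta T,\ \ \Delta s\log\frac{ed}s+\frac{\sigma^2s}{\Delta}\Big[\log\frac{ed}s+\log\Big(e+\frac{\Delta^2T}{\sigma^2s}\Big)\Big]\Big\},$$

*where $C$ is bounded by a fixed polynomial in $L/p$.*

*Proof.* See Section 3.4. ∎

Bound (1) follows from Proposition 3 and the inequality $\sigma^2\log(e+x/\sigma^2)\le C(\sigma^2\vee1)\log(e+x)$ for $x\ge0$.

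For the lower bound, let $\Theta(s,\Delta)$ be the set of $K$-tuples of $s$-sparse vectors that satisfy (6) with $L_1=3$. Put

$$\Psi=\min\Big\{\Delta T,\ \frac{\sigma^2s}{\Delta}\Big[\log\frac{ed}s+\log\Big(e+\frac{\Delta^2T}{\sigma^2s}\Big)\Big]\Big\}.$$

**Theorem 5.** *Let $X$ have any centered log-concave density with $L_0^{-1}\mathbb I\preceq\mathbb EXX'\preceq L_0\mathbb I$, and let the noise be $N(0,\sigma^2)$. There is $c>0$, depending only on $K$ and $L_0$, such that for all $d\ge2K$, $s\in[d]$, $T\ge1$ and $\Delta,\sigma>0$, every permissible rule satisfies*

$$\sup_{\Theta(s,\Delta)}R_T\ge c\,\Psi .$$

*This remains true if the supremum is restricted to arm parameters of norm at most $2\Delta$ whose nonzero entries are all at least $\Delta/\sqrt s$.*

*Proof.* See Appendix C. ∎

**Corollary 6.** *In the setting of Theorem 5, the following hold with constants depending only on $K$ and $L_0$. Both rates are attained by Definition 2, with $L$ and $p$ depending only on $K$ and $L_0$.*

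*(i) If $\Delta\le\sigma$, the minimax regret over $\Theta(s,\Delta)$ is of order $\Psi$.*

*(ii) If $K=2$ and $T\ge s\log(ed/s)$, the minimax regret over all $s$-sparse pairs with $\|u_{12}\|\le3\sigma$ is of order $\sigma\sqrt{sT\log(ed/s)}$.*

*Proof.* Part (i) combines Proposition 3 with Theorems 4 and 5.

For (ii), the regret is zero if $u_{12}=0$. Otherwise apply Theorem 4 with $\Delta=\|u_{12}\|$. With $z=\Delta^2T/(\sigma^2s)$, we get

$$R_T\le C\Psi=C\sigma\sqrt{sT}\,\min\Big\{\sqrt z,\ \frac{w_s+\log(e+z)}{\sqrt z}\Big\}\le C\sigma\sqrt{sTw_s}.$$

The last step follows by considering $z\le w_s$ and $z>w_s$ separately. The lower bound is Theorem 5 with $\Delta=\sigma\sqrt{sw_s/T}$. ∎

**Remark 1.** The instances in Theorem 5 with $K=2$ and $\Delta=1$ belong to the class used in Corollary 8 of [18]. For fixed $\sigma$, the minimax regret over that class is therefore of order $\min\{T,\ s\log(ed/s)+s\log(e+T/s)\}$. The rate is unchanged if all nonzero entries are required to be at least $1/\sqrt s$. In particular, for fixed $s$, the rate under this beta-min condition is $\min\{T,\log d+\log T\}$, which answers the second question raised in [18].

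### 3.3. The Role of Arm Optimality

Separation of the arms is not enough for logarithmic regret.

**Proposition 7.** *Let $K=3$, let $X$ be uniform on $[-1,1]^2$, and let the noise be $N(0,1)$. Put $\delta=(16T)^{-1/3}$ and consider the two instances*

$$\theta^{(1)}=e_1,\qquad\theta^{(2)}=-e_1,\qquad\theta^{(3)}=\pm\delta e_2 .$$

*Every permissible rule has $R_T\ge cT^{1/3}$ on at least one of them, where $c>0$ is an absolute constant.*

*Proof.* See Appendix C. ∎

These instances satisfy Assumptions 1 and 2 with $\Delta=1$, an absolute constant $L$, and $p=\delta/4$. Polynomial dependence on $1/p$ in Theorem 4 is therefore unavoidable.

### 3.4. Proof of Theorem 4

By Assumptions 1(a) and 2(a),

$$\bar r:=\mathbb E\max_{k,\ell}|u_{k\ell}'X|\le K^2L^{3/2}\Delta .$$

This gives $R_T\le C\Delta T$, since $K\le 1/p$. For the other bound, fix $n\in\mathcal N$ and put

$$h_k=\hat\theta^{(k)}_n-\theta^{(k)},\qquad \mathcal E_n=\sum_k\|h_k\|^2 .$$

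Below, $X$ denotes a covariate vector independent of $\mathcal F_n$.

**Step 1: greedy rounds.** Let $g(X)$ be the regret of choosing $\hat A_n(X)$. If $A^*(X)=k$ and $\hat A_n(X)=\ell\ne k$, then $0\le u_{k\ell}'X\le(h_\ell-h_k)'X$. Therefore

$$g(X)\le\sum_{k<\ell}|u_{k\ell}'X|\,\mathbf 1\{|u_{k\ell}'X|\le|(h_k-h_\ell)'X|\}.$$

Assumption 2(c) gives

$$\mathbb E[g(X)\mid\mathcal F_n]\le\sum_{k<\ell}\frac{L\|h_k-h_\ell\|^2}{\|u_{k\ell}\|}\le\frac{LK\mathcal E_n}{\Delta}.\tag{7}$$

The left side is also at most $\bar r$.

**Step 2: forced rounds.** Let $\tau=p/(4K^2L)$. If $\hat A_n(X)\ne A^*(X)$, then either $|u_{k\ell}'X|\le\tau\Delta$ for some $k<\ell$, or $g(X)>\tau\Delta$. By Assumption 1(b), (7) and Markov's inequality,

$$\mathbb P\big(\hat A_n(X)\ne A^*(X)\mid\mathcal F_n\big)\le\frac p8+\frac{LK\mathcal E_n}{\tau\Delta^2}.$$

This is at most $p/4$ when $\mathcal E_n\le c_0\Delta^2$, where $c_0=p^2/(32K^3L^2)$. In that case, the number of pulls of each arm during $(n,3n/2]$ is conditionally binomial with mean at least $3pn/8$. By Chernoff's bound, it falls below $2\rho n=pn/4$ with probability at most $e^{-pn/48}$. Hence, for $t\in(n,2n]$,

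$$\mathbb P(t\text{ is forced})\le\mathbb P(\mathcal E_n>c_0\Delta^2)+Ke^{-pn/48}\le\frac{\mathbb E[\mathcal E_n\wedge\Delta^2]}{c_0\Delta^2}+Ke^{-pn/48}.$$

Whether round $t$ is forced is determined before $X_t$ is seen. Forced pulls thus add at most $\bar r\,\mathbb P(t\text{ is forced})$ to $\mathbb Er_t$.

**Step 3: summation.** Steps 1 and 2 show that, for $t\in(n,2n]$,

$$\mathbb Er_t\le\frac C\Delta\sum_{k}\mathbb E\big[\|\hat\theta_n^{(k)}-\theta^{(k)}\|^2\wedge\Delta^2\big]+C\Delta e^{-pn/48}.$$

Multiply by $n$ and sum over $n\in\mathcal N$ with $n<T$. By (5), Corollary 2 applies to each arm with $\xi=\Delta^2$. The exponential terms and the first $4K$ rounds contribute at most $C\Delta$. This proves the second bound. All constants used are polynomial in $L/p$. ∎

## 4. Conclusion

For a fixed number of arms and $\Delta\le\sigma$, the minimax regret of the sparse linear bandit is of order $\Psi$. It is attained in polynomial time without knowledge of the sparsity, the horizon or the separation.

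Several questions remain. We have not found the sharp dependence on $K$ and $p$. When $\Delta\gg\sigma$, our bounds differ by the additive term $\Delta s\log(ed/s)$, which does not grow with $T$. Finally, the algorithm needs $\sigma$, $L$ and $p$, and the constants in (3) were chosen for the proofs and are far too large for practice. Data-driven tuning would be useful.

## Appendix A. The Stepwise Estimator: Deterministic Analysis

Let $y=Z\theta+\varepsilon$, and fix a set $S$ of size exactly $s$ that contains the support of $\theta$. Throughout this appendix, assume $n\ge5\kappa\Lambda sw_s$ and the following:

- **(D1)** $S\subseteq\mathcal J$.
- **(D2)** $\|\varepsilon\|^2\le2\sigma^2n$.
- **(D3)** $\|Zv\|^2\ge an\|v\|^2$ whenever $\operatorname{pen}(\|v\|_0)\le48\kappa n/\Lambda$.

Call $J\subseteq\mathcal J$ *small* if $\operatorname{pen}(|J|)\le47\kappa n/\Lambda$. Adding $2s$ indices increases the penalty by at most $2\operatorname{pen}(s)\le4sw_s\le n/\Lambda$. So if $J$ is small, (D3) applies to every vector with at most $|J|+2s$ nonzero entries.

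**Lemma 8.** *Let $J$ be small and $\mu$-stable, and put $h=\hat\beta^J-\theta$ and $q=|J\setminus S|$. Then*

$$q\,w_{s+q}\le 2b\|h\|^2/\mu,\tag{8}$$

*and for every $\bar S\subseteq S$,*

$$Q(J)\le Q(\bar S)+5\kappa\mu\,|\bar S\setminus J|\,w_{|\bar S|}.\tag{9}$$

*Proof.* The residual is orthogonal to the columns in $J$. Setting coefficient $j\in J$ to zero therefore raises the mean squared residual by at most $b(\hat\beta^J_j)^2$. By stability,

$$b(\hat\beta_j^J)^2\ge Q(J\setminus\{j\})-Q(J)\ge\mu w_{|J|}-\mu/2\ge\mu w_{s+q}/2 .$$

Since $h_j=\hat\beta_j^J$ for $j\in J\setminus S$, summing over these indices proves (8).

For (9), let $r=|\bar S\setminus J|$ and $\Gamma=Q(J)-Q(\bar S)$. If $r=0$, then $\Gamma\le0$. We may therefore assume $r\ge1$ and $\Gamma>0$. We use the standard analysis of greedy selection [8, 21].

For $0\le i<r$, put

$$D=J^{+i},\qquad g=Z'(y-Z\hat\beta^D)/n,\qquad v=\hat\beta^{\bar S}-\hat\beta^D .$$

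The vector $g$ vanishes on $D$, and $\|v\|_0\le|J|+2s$. By (D3) and (D1),

$$Q(D)-Q(\bar S)=2g'v-\frac{\|Zv\|^2}n\le2g'v-a\|v\|^2\le\frac1a\sum_{j\in\bar S\setminus D}g_j^2\le\frac ra\max_{j\in\mathcal J}g_j^2 .$$

The next forward step lowers $Q$ by at least $\max_{j\in\mathcal J}g_j^2/b$, and hence by at least $(Q(D)-Q(\bar S))/(\kappa r)$. Either $Q(J^{+r})-Q(\bar S)\le\Gamma/2$, or each of the $r$ steps gains at least $\Gamma/(2\kappa r)$. In both cases,

$$Q(J)-Q(J^{+r})\ge\Gamma/(2\kappa).$$

Let $k=|\bar S|$, so that $|J|+r\ge k\ge r$. The weights are nonincreasing, so (2) gives

$$\operatorname{pen}(|J|+r)-\operatorname{pen}(|J|)\le\operatorname{pen}(k)-\operatorname{pen}(k-r)\le\frac rk\operatorname{pen}(k)\le2rw_k .$$

Stability now yields $\Gamma/(2\kappa)\le\mu(2rw_k+1/2)\le\frac52\mu rw_k$, which is (9). ∎

**Lemma 9.** *The final set in Definition 1 is small and $\mu_0$-stable.*

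*Proof.* Write $\nu_i=2^i\sigma^2$, so that $\mu_i=\Lambda\nu_i/n$. We show by downward induction that level $i$ starts from a set with

$$Q(J)\le6\nu_i,\qquad\operatorname{pen}(|J|)\le41\kappa n/\Lambda .\tag{10}$$

This holds at level $i_0$, where $J=\emptyset$.

Suppose (10) holds at level $i$. Then $F_{\mu_i}\le47\kappa\nu_i$ at the start, so at most $94\kappa n/\Lambda<n$ moves are possible. The level therefore ends at a $\mu_i$-stable set $J$. This set is small, because $\mu_i\operatorname{pen}(|J|)\le47\kappa\nu_i$.

By (9) with $\bar S=S$ and by (D2),

$$Q(J)\le2\sigma^2+5\kappa\mu_isw_s\le3\nu_i .$$

With $h$ and $q$ as in Lemma 8, (D3) gives

$$a\|h\|^2\le\|Zh\|^2/n\le(\sqrt3+\sqrt2)^2\nu_i\le10\nu_i .$$

By (8), $qw_{s+q}\le20\kappa n/\Lambda$. Hence

$$\operatorname{pen}(|J|)\le2(s+q)w_{s+q}\le2sw_s+40\kappa n/\Lambda\le41\kappa n/\Lambda .$$

As $3\nu_i=6\nu_{i-1}$, this proves (10) for the next level. ∎

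We now separate the strong coefficients from the weak ones. Put $H=40\kappa/a$. Let $j_*$ be the largest $j\le s$ with $\theta_{(j)}^2>H\mu_0w_j$, or $0$ if there is none. Let $\bar S$ index the $j_*$ largest entries of $\theta$ in absolute value, and let $\zeta$ be $\theta$ with those entries set to zero. The vector $\zeta$ does not depend on the data, and

$$\|\zeta\|^2\le\sum_{j\le s}\theta_{(j)}^2\mathbf 1\{\theta_{(j)}^2\le H\Lambda\sigma^2w_j/n\}.\tag{11}$$

Let $P_D$ denote the orthogonal projection onto the column space of $Z_D$.

**Lemma 10.** *Let $J$ be the final set and $h=\hat\theta_n-\theta$. Then*

$$\tfrac38\,an\|h\|^2\le2\|Z\zeta\|^2+3\|P_{J\cup S}\,\varepsilon\|^2 .$$

*Proof.* Each index in $\bar S\setminus J$ contributes at least $H\mu_0w_{j_*}$ to $\|h\|^2$. The last term of (9) is thus at most $5\kappa\|h\|^2/H=a\|h\|^2/8$. Moreover, $nQ(J)=\|\varepsilon-Zh\|^2$ and $nQ(\bar S)\le\|\varepsilon+Z\zeta\|^2$. So (9) gives

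$$\|Zh\|^2\le\|Z\zeta\|^2+2\varepsilon'Zh+2\varepsilon'Z\zeta+an\|h\|^2/8 .$$

Both $h$ and $\zeta$ are supported on $J\cup S$. With $P=P_{J\cup S}$, we therefore have

$$2\varepsilon'Zh\le2\|P\varepsilon\|^2+\tfrac12\|Zh\|^2,\qquad 2\varepsilon'Z\zeta\le\|P\varepsilon\|^2+\|Z\zeta\|^2 .$$

Substitute these bounds and use $\|Zh\|^2\ge an\|h\|^2$. ∎

## Appendix B. Proof of Theorem 1

Assume $n\ge5\kappa\Lambda sw_s$, and let $\mathcal G_n$ be the event that (D1)–(D3) hold.

**Lemma 11.** *$\mathbb P(\mathcal G_n^c)\le Cs/n^2$.*

*Proof.* Let $W_t\ge0$ be i.i.d. with $\mathbb EW_t\le\omega$. The fourth central moment of $\sum_{t\le n}W_t$ is at most $6n^2\mathbb EW_1^4$, so

$$\mathbb P\Big(\sum_{t\le n}W_t>2\omega n\Big)\le\frac{6\,\mathbb EW_1^4}{\omega^4n^2}.$$

Apply this to $W_t=(e_j'X_t)^2$ with $\omega=L$ for each $j\in S$, and to $W_t=\epsilon_t^2$ with $\omega=\sigma^2$. This shows that (D1) or (D2) fails with probability at most $Cs/n^2$.

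For (D3) we use the small-ball method, as in [15]. Put $\gamma=48\kappa/\Lambda$ and $\tau=\rho/(4L)$. Let $m$ be the largest $k\le d$ with $\operatorname{pen}(k)\le\gamma n$, so that $1\le m\le\gamma n$. Consider the slabs $\{x:|v'x|\le\tau\}$ with $\|v\|=1$ and $\|v\|_0\le m$. Each has probability at most $\rho/4$.

For a fixed support, a slab is the intersection of two half-spaces in $\mathbb R^m$. By Sauer's lemma, the $n$-th shatter coefficient $\mathcal S$ of the class satisfies

$$\log\mathcal S\le\log\binom dm+2(m+1)\log\frac{en}{m+1}\le\gamma n+4\gamma n\log\frac e{2\gamma}\le7\sqrt\gamma\,n\le\frac{\rho^2n}{1024}.$$

The last step uses $\gamma=48\kappa^{-3}$, $\kappa\ge64/\rho^3$ and $\rho\le1/16$.

The Vapnik–Chervonenkis inequality [9, Theorem 12.5] states that the largest deviation between empirical and true probabilities over the class exceeds $\eta$ with probability at most $8\mathcal Se^{-n\eta^2/32}$. Take $\eta=\rho/4$. Outside an event of probability $8e^{-\rho^2n/1024}\le C/n^2$, each slab contains at most $\rho n/2$ of the points $X_1,\dots,X_n$.

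At least $\rho n/2$ of the *selected* points then lie outside each slab, however they were selected. Hence $\|Zv\|^2\ge\rho n\tau^2/2=an$ for all such $v$, which is (D3). ∎

The design depends on past noise, so we control projections of $\varepsilon$ by the method of mixtures [1], mixing over supports as well as coefficients.

**Lemma 12.** *There is a random variable $M\ge0$ with $\mathbb EM\le1$ for which the following holds. If $S\subseteq D\subseteq\mathcal J$, $|D|=s+q$ and $Z_D'Z_D\succeq an\mathbb I$, then*

$$\|P_D\varepsilon\|^2\le4\sigma^2\big(M+\kappa s+\kappa qw_{s+q}\big).$$

*Proof.* Fix $D\supseteq S$ and write $V=Z_D'Z_D$. For fixed $\beta$, conditioning on one round at a time gives

$$\mathbb E\exp\big\{\beta'Z_D'\varepsilon/\sigma^2-\beta'V\beta/(2\sigma^2)\big\}\le1 .$$

Integrating over $\beta\sim N(0,\sigma^2\mathbb I/(an))$ shows that $\mathbb EM_D\le1$, where

$$M_D=\det\Big(\mathbb I+\frac V{an}\Big)^{-1/2}\exp\Big\{\frac{\varepsilon'Z_D(V+an\mathbb I)^{-1}Z_D'\varepsilon}{2\sigma^2}\Big\}.$$

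Define

$$M=\sum_{q=0}^{d-s}2^{-q-1}\binom{d-s}q^{-1}\sum_{D\supseteq S,\ |D|=s+q}M_D ,$$

so that $\mathbb EM\le1$.

For $D$ as in the statement, $V+an\mathbb I\preceq2V$, and the log-determinant is at most $\operatorname{tr}V/(an)\le\kappa(s+q)$. Therefore

$$\frac{\|P_D\varepsilon\|^2}{4\sigma^2}\le\log M+(q+1)\log2+\log\binom{d-s}q+\frac{\kappa(s+q)}2 .$$

For $q\ge1$ we have $\log\binom{d-s}q\le q\log(ed/q)\le qw_{s+q}+s$, and the outer inequality also holds for $q=0$. The claim follows from $\log M\le M$ and $\kappa\ge4$. ∎

*Proof of Theorem 1.* Work on $\mathcal G_n$. Let $J$ be the final set, $h=\hat\theta_n-\theta$ and $q=|J\setminus S|$. By Lemma 9 and (D3), Lemma 12 applies to $D=J\cup S$. By (8) with $\mu=\mu_0$,

$$12\kappa\sigma^2qw_{s+q}\le24\kappa bn\|h\|^2/\Lambda\le an\|h\|^2/8 .$$

Lemma 10 then gives

$$\tfrac14an\|h\|^2\le2\|Z\zeta\|^2+12\sigma^2(M+\kappa s).$$

Since $\zeta$ is deterministic, $\mathbb E\|Z\zeta\|^2\le n\,\mathbb E(\zeta'X)^2\le nL\|\zeta\|^2$. Taking expectations,

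$$\mathbb E\big[\|h\|^2\mathbf 1_{\mathcal G_n}\big]\le\frac{8L}a\|\zeta\|^2+\frac{48\sigma^2(1+\kappa s)}{an}.$$

Together with (11) and Lemma 11, this proves the theorem. ∎

## Appendix C. Proofs of the Lower Bounds

### C.1. Proof of Theorem 5

As in [18, 23], we reduce regret to estimation and then apply the van Trees and Fano inequalities. We use one unknown arm and product priors, which removes the restrictions on $K$, $s$ and $T$.

Put $d_1=d-K+1\ge d/2$, $s_1=s\wedge d_1\ge s/2$ and $\alpha=\Delta/\sqrt{s_1}$. Let $\mathcal B$ be the compact set of vectors that have exactly $s_1$ nonzero entries, all among the first $d_1$ coordinates and all in $[\alpha,2\alpha]$. Take

$$\theta^{(1)}=\beta\in\mathcal B,\qquad\theta^{(k)}=\Delta e_{d_1+k-1}\quad(2\le k\le K).$$

These vectors are orthogonal, with norms in $[\Delta,2\Delta]$. They therefore lie in $\Theta(s,\Delta)$ and satisfy the additional restrictions in the theorem.

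**Step 1: reduction to estimation.** Let $f(x)=\max_{k\ge2}x'\theta^{(k)}$. For $\phi:\mathbb R^d\to[0,1]$, define

$$\mathcal R_\beta(\phi)=\mathbb E\big[(\beta'X-f(X))_+(1-\phi(X))+(f(X)-\beta'X)_+\phi(X)\big].$$

Let $\phi_t(x)$ be the probability that the rule pulls arm $1$ in round $t+1$, given $\mathcal F_t$ and $X_{t+1}=x$. Then $\mathbb E[r_{t+1}\mid\mathcal F_t]\ge\mathcal R_\beta(\phi_t)$. We claim that for all $\phi$ and all $\beta,\tilde\beta\in\mathcal B$,

$$\mathcal R_\beta(\phi)+\mathcal R_{\tilde\beta}(\phi)\ge c\|\beta-\tilde\beta\|^2/\Delta .\tag{12}$$

Assume $\beta\ne\tilde\beta$. Choose a two-dimensional subspace of $\operatorname{span}(e_1,\dots,e_{d_1})$ containing both vectors. Let $(W_1,W_2)$ be orthonormal coordinates of the projection of $X$ onto it, with the first axis along $\beta-\tilde\beta$. Put $V_k=e_{d_1+k-1}'X$.

By Lemma 13 below, $(W_1,W_2,V_2,\dots,V_K)$ has density at least $c_1$ on $[-c_1,c_1]^{K+1}$. Consider the event on which:

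- $W_1\in[c_1/16,c_1/8]$ and $W_2\in[0,c_1/8]$;
- $V_k\in[-c_1,-c_1/2]$ for all $k\ge3$;
- $\Delta V_2$ lies in the middle third of the interval between $\tilde\beta'X$ and $\beta'X$.

On this event, $|\beta'X|$ and $|\tilde\beta'X|$ are less than $c_1\Delta/2$. So $|V_2|<c_1/2$ and $f(X)=\Delta V_2$. The event has probability at least $c\|\beta-\tilde\beta\|/\Delta$. On it, the two integrands in (12) sum to at least $\|\beta-\tilde\beta\|W_1/3$, whatever the value of $\phi(X)$. This proves (12).

Let $\hat\beta_t$ be a measurable minimizer of the continuous function $\tilde\beta\mapsto\mathcal R_{\tilde\beta}(\phi_t)$ over $\mathcal B$. By (12),

$$R_T\ge\frac c\Delta\sum_{t=0}^{T-1}\mathbb E\|\hat\beta_t-\beta\|^2 .\tag{13}$$

The other arms are known. So the history through round $t$ can be simulated from $t$ i.i.d. observations $(X_i,X_i'\beta+\epsilon_i)$ and independent randomness. We may thus regard $\hat\beta_t$ as a randomized estimator based on these observations. Write $z=\Delta^2T/(\sigma^2s)$.

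**Step 2: dependence on $T$.** Let $\beta_1,\dots,\beta_{s_1}$ be independent with density $(2/\alpha)\sin^2(\pi x/\alpha)$ on $[\alpha,2\alpha]$. This density has Fisher information $4\pi^2/\alpha^2$. Given the other coordinates, the sample has Fisher information at most $tL_0/\sigma^2$ for $\beta_j$.

The van Trees inequality [13] bounds the Bayes risk below by the reciprocal of the sum of these two quantities. Hence

$$\sum_{t=0}^{T-1}\mathbb E\|\hat\beta_t-\beta\|^2\ge\sum_{t=0}^{T-1}\frac{s_1}{tL_0/\sigma^2+4\pi^2s_1/\Delta^2}\ge c\sigma^2s\log(1+z).\tag{14}$$

**Step 3: dependence on $d$.** Let $m=\lfloor d_1/s_1\rfloor$, and first suppose $m\ge16$. Choose $s_1$ disjoint blocks of size $m$ in $[d_1]$. Independently in each block, place the value $\alpha$ at a uniformly random position.

Given the other blocks, any two positions in one block yield laws at Kullback–Leibler divergence at most $tL_0\alpha^2/\sigma^2$. Suppose

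$$t\le\frac{\sigma^2s_1\log m}{4L_0\Delta^2}.$$

By Fano's inequality, any guess of the position is then wrong with probability at least $1-\frac14-\frac{\log2}{\log m}\ge\frac12$.

Guess the position whose block vector is nearest to the corresponding block of $\hat\beta_t$. A wrong guess forces a squared error of at least $\alpha^2/2$ in that block. So $\mathbb E\|\hat\beta_t-\beta\|^2\ge\Delta^2/4$ for all such $t$. Since $w_s\le\log(2e(m+1))\le2\log m$, we obtain

$$\sum_{t=0}^{T-1}\mathbb E\|\hat\beta_t-\beta\|^2\ge c\sigma^2s\min\{z,w_s\}.\tag{15}$$

If $m<16$, then $w_s\le5$, and (15) follows from (14) under the prior of Step 2.

Finally,

$$\Psi=\frac{\sigma^2s}\Delta\min\{z,\ w_s+\log(e+z)\}\le\frac{\sigma^2s}\Delta\big[2\min\{z,w_s\}+\log(1+z)\big].$$

The worst-case regret is at least the average under either prior, so (13)–(15) complete the proof. ∎

### C.2. Proof of Proposition 7

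Write $\mathbb P_\pm$ for the laws of the history under the two instances, and $(X_{t1},X_{t2})$ for the coordinates of $X_t$. The Kullback–Leibler divergence from $\mathbb P_+$ to $\mathbb P_-$ is at most $2\delta^2\mathbb E_+N_3(T)$.

Suppose first that $\mathbb E_+N_3(T)\ge1/(4\delta^2)$. The expected number of rounds with $|X_{t1}|\le2\delta$ is $2\delta T=1/(8\delta^2)$. Every other pull of arm $3$ costs at least $\delta$. So $R_T\ge1/(8\delta)$ under $\mathbb P_+$.

Otherwise, Pinsker's inequality bounds the total variation distance by $1/2$. The event $E_t=\{X_{t2}\ge1/2,\ |X_{t1}|\le\delta/4\}$ has probability $\delta/16$ and is independent of the past. Therefore

$$\mathbb P_+(A_t\ne3\mid E_t)+\mathbb P_-(A_t=3\mid E_t)\ge1/2 .$$

Each of these two mistakes costs at least $\delta/4$. The two regrets thus sum to at least $\delta^2T/128=1/(2048\delta)$.

In both cases, one instance has regret at least $c/\delta$. ∎

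## Appendix D. Auxiliary Results on Log-concave Densities

**Lemma 13.** *Let $X$ be log-concave with $\operatorname{Cov}(X)\succeq L_0^{-1}\mathbb I$ and $\mathbb EXX'\preceq L_0\mathbb I$. Let $f$ be the density of $(v_1'X,\dots,v_m'X)$ for orthonormal $v_1,\dots,v_m$. Then $f(x)\le Ce^{-\|x\|/C}$. If $\mathbb EX=0$, then also $f\ge c$ on $[-c,c]^m$. The constants depend only on $m$ and $L_0$.*

*Proof.* Marginals of log-concave densities are log-concave. After an affine change of variables controlled by $L_0$, we may assume that $f$ has mean zero and identity covariance.

By [19, Theorem 5.14], such a density satisfies $f\le C_m$ everywhere and $f\ge c_m$ on the ball of radius $1/9$ about the origin. This gives the lower bound.

If $f(x)\ge c_m/e$, then $f\ge c_m/e$ on the convex hull of $x$ and that ball. The hull has volume at least $c\|x\|$, so $\|x\|<R$ for some $R$ depending only on $m$. Thus $f\le f(0)/e$ on the sphere of radius $R$. Log-concavity along rays gives $f(x)\le f(0)e^{-\|x\|/R}$ for $\|x\|\ge R$. ∎

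*Proof of Proposition 3.* Lemma 13 with $m=1$ gives Assumption 1.

For Assumption 2(c), first let $\tau\ge1/2$. The expectation is then at most $\tau\,\mathbb E|v'X|\le2\sqrt{L_0}\,\tau^2$.

Now let $\tau<1/2$. If $v=\pm u$, the expectation is zero. Otherwise, let $W_1=u'X$ and $W_2$ be orthonormal coordinates of $X$ on $\operatorname{span}(u,v)$. The inequality $|u'X|\le\tau|v'X|$ implies $|W_1|\le2\tau|W_2|$. By Lemma 13 with $m=2$, the expectation is at most

$$C\int4\tau^2x^2e^{-|x|/C}\,dx\le C\tau^2 .$$

Finally, assume $\mathbb EX=0$ and (6). Assumption 2(a) is immediate. For 2(b), fix $k$, and let $E$ be the span of the vectors $u_{k\ell}$, $\ell\ne k$. Let $z_\ell$ be the component of $u_{k\ell}$ orthogonal to the others, and put

$$v=\sum_{\ell\ne k}\frac{z_\ell}{\|z_\ell\|^2}.$$

Then $v'u_{k\ell}=1$ for all $\ell\ne k$, and $\|v\|\le K/\Delta$.

For $\eta>0$, every $x\in E$ with $\|x-\eta\Delta v\|<\eta/L_1$ satisfies $u_{k\ell}'x>0$ for all $\ell\ne k$. Take $\eta=c/(K+1)$, with $c$ from Lemma 13 for $m=K-1$. This ball then lies in the region where the projection of $X$ onto $E$ has density at least $c$. Hence arm $k$ is optimal with probability at least a positive constant depending only on $K$, $L_0$ and $L_1$. ∎
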